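\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\N{\mathcal{N}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bZ{\mathbf{Z}}
\def\bR{\mathbf{R}}
\def\Wbar{\bar{W}}
\def\eps{\epsilon}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\def\pair#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Failure of Abelian Replacement at the Prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauberman proved that for $p\geq5$, every finite $p$-group has an abelian subgroup of largest possible order that is normal in its normal closure. He asked whether this holds for $p=3$, and asked the same about elementary abelian subgroups. We construct a finite $3$-group that answers both questions negatively.
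\end{abstract}

\maketitle

\noindent
A replacement theorem trades an abelian subgroup of a finite $p$-group for another of the same order, which is closer to being normal. The first ones are due to Thompson \cite{Thompson} and Glauberman \cite{G68}. Normality itself cannot always be reached. But for $p\geq5$ one can always reach a subgroup that is normal in its normal closure \cite{G97}, and the same goes for elementary abelian subgroups \cite{G97,AG}. Glauberman asked in \cite[Problem~16.33]{KN} whether these two statements hold for $p=3$.

Theorem~\ref{ThmMain} shows that neither does. Its proof has two main ingredients. One is a central extension, special to characteristic~$3$, that obstructs replacement (Lemma~\ref{LemExtension}). The other is a system of linear forms over a free skew field (Theorem~\ref{ThmForms}), which keeps all competing abelian subgroups small.

\section{Introduction}
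\label{SecIntro}

\begin{theorem}
\label{ThmMain}
There is a finite $3$-group $S$ with the following properties.
\begin{enumerate}
\item No abelian subgroup of largest order in $S$ is normal in its normal closure.
\item No elementary abelian subgroup of largest order in $S$ is normal in its normal closure.
\end{enumerate}
\end{theorem}

\noindent
Taking direct products with elementary abelian groups gives counterexamples for subgroups of order $3^r$, for every sufficiently large~$r$. Our $S$ is enormous, and we have not tried to make it small.

The earlier counterexamples that we know of concern the stronger demand of normality; see \cite{Alperin,G10} and the discussion in \cite{GCL}. A group with no normal abelian subgroup of largest order may well have one that is normal in its normal closure. Indeed for $p\geq5$ it must. To prevent this we need two families of abelian subgroups, neither of which can be replaced using the other. The next theorem provides them, and Section~\ref{SecMain} deduces Theorem~\ref{ThmMain} from it.

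\begin{theorem}
\label{ThmPair}
There is a finite $3$-group $T$, generated by elementary abelian subgroups $A$ and $A^\dagger$, and a subgroup $T^\circ\trianglelefteq T$, such that $H:=A[T,T]$ and $H^\dagger:=A^\dagger[T,T]$ satisfy
\begin{enumerate}
\item\label{ItemSmall}
Every abelian subgroup of $H\cap T^\circ$ has order less than $|A|$, and every abelian subgroup of $H^\dagger\cap T^\circ$ has order less than $|A^\dagger|$.
\item\label{ItemTriple}
$[y,x,x]\neq1$ whenever $x\in H-T^\circ$ and $y\in H^\dagger-T^\circ$.
\end{enumerate}
\end{theorem}

Here is some motivation, on which the proofs do not depend. Alperin and Glauberman \cite{AG} view a replacement for $A$ as a limit of conjugates $A^{w^t}$ as $t\to\infty$. In the critical case, the limit is abelian provided that a certain cubic polynomial in $t$, known to vanish at all integers, vanishes identically. For $p=3$ the polynomial can be a multiple of $t^3-t$. We arrange this for every nonzero $w$ in an $n$-dimensional space $A^\dagger T^\circ/T^\circ$, and likewise with $A$ and $A^\dagger$ exchanged.

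The trouble is that the elements witnessing this obstruction create new abelian subgroups. In our construction these have order up to $3^{2d-n}|A|$, where $d$ is the number of linear forms needed to generate an ideal containing the squares of $n$ variables. Over a field this requires $d=n$. We are allowed noncommuting coefficients, but generating all quadrics still requires $d>n/2$. Theorem~\ref{ThmForms} gives up some quadrics and achieves $d<n/2$.

\section{Background and Notation}
\label{SecBackground}

\noindent
We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. Unless stated otherwise, vector spaces are finite-dimensional over $\F:=\F_3$, and tensor products are over $\F$. Polynomials are formal, and a quadric $q$ is identified with the symmetric bilinear form having $q(w,w)=q(w)$. A Lie algebra of class${}\leq2$ is regarded as a group of exponent~$3$ under $x*y=x+y+\frac12[x,y]$. Group commutators then agree with Lie brackets.

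The free associative $\F$-algebra on a finite set of \emph{variables} embeds in a skew field $\D$, the \emph{free field}. We use one fact about it: $\D$ is the universal localization of the free algebra at the set of full matrices \cite[\S7.5]{Cohn}. Consequently, for each variable $x$ there is a derivation $\partial_x:\D\to\D\otimes\D$, for the outer bimodule structure, that sends $x$ to $1\otimes1$ and kills the other variables. To see this, regard a derivation as a homomorphism to $\bigl(\begin{smallmatrix}\D&\D\otimes\D\\0&\D\end{smallmatrix}\bigr)$. On the free algebra this homomorphism inverts all full matrices, so it extends to~$\D$.

Let $Z\subseteq\D$ be the $\F$-span of $1$ and the variables. For a vector space $X$ we write $X\D$ for the right $\D$-space $X\otimes\D$, and $\D X$ for the left $\D$-space $\D\otimes X$. Dimensions of their subspaces are taken over~$\D$. Elements of $X$ are called \emph{constant}. The \emph{coefficient vectors} of $\xi\in X\D$ are its images in $X$ under the $\F$-linear maps $\D\to\F$. In $\xi\otimes\xi'$ and $\xi\wedge\xi'$, scalars are multiplied in the order written. A tensor in $(X\otimes X)\D$ is \emph{symmetric} if exchanging the two factors $X$ fixes it.

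\begin{lemma}
\label{LemDiff}
Suppose $M=M_0+M_1x$ is a matrix, where $x$ is a variable and the entries of $M_0,M_1$ are polynomials in the other variables. Regard $M$ as a map $X\D\to X'\D$. If $M\xi$ is constant, then $M_1\xi_0$ lies in the image of $M$ for every coefficient vector $\xi_0$ of~$\xi$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Applying $\partial_x$ gives $M_1\otimes\xi+M\partial_x\xi=0$. Now apply a linear map $\D\to\F$ to the second tensor factor.
\end{proof}

We refer to using this lemma as \emph{differentiating by}~$x$. The next lemma is a form of the description of noncommutative rank by shrunk subspaces, due to Cohn and to Fortin and Reutenauer \cite{FR}.

\begin{lemma}
\label{LemConstant}
Suppose $\mu:X\to Z\otimes X'$ is linear, and extend it to a map $\D X\to\D X'$. Let $X_0'$ consist of the constant vectors in the image, and let $X_0=\mu^{-1}(Z\otimes X_0')\subseteq X$. Then $\D X_0$ is the full preimage of $\D X_0'$. Also, some subspace $X_1\subseteq X_0$ has $\D X_1\to\D X_0'$ bijective.
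\end{lemma}

\begin{proof}
Suppose $\mu(\xi)$ is constant and $\xi_0$ is a coefficient vector of $\xi$. By differentiating, the coefficient of each variable in $\mu(\xi_0)$ lies in $X_0'$. Subtracting these terms from $\mu(\xi_0)$ shows that its constant term does too. So $\xi\in\D X_0$, proving the first claim. For the second, choose a suitable subset of a basis of $X_0$.
\end{proof}

\section{Linear Forms}
\label{SecForms}

\begin{theorem}
\label{ThmForms}
There exist a free field $\D$, a space $W$ of even dimension $n$, a basis $t_1,\dots,t_n$ of $W^*$, and a subspace $\N\subseteq W\D$ of codimension $d=n/2-1$, with the properties below. Here $K\subseteq\D W^*$ is the annihilator of $\N$, $Q_0$ is the space of constant quadrics in $KW^*$, and $K_0$ is the kernel of the multiplication $K\otimes W^*\to\D S^2W^*$.
\begin{enumerate}
\item\label{ItemIndep}
$\N$ contains no nonzero constant vector, and $t_1,t_2$ are linearly independent on $\N$.
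\item\label{ItemCubes}
$t_2W^*\subseteq Q_0$, and $t_i^3\in KQ_0$ for all $i$.
\item\label{ItemSyzygies}
For every nonzero $w\in W$, the subspace $\{\pi(w):\pi\in K_0\}$ has codimension${}\leq1$ in $K$.
\item\label{ItemLinear}
There are spaces $Y,B$ and a bilinear map $\eps:Y\times(W\oplus B)\to Z$, such that $\D Y\to\D B^*$ is onto, and $y\mapsto\eps(y,\cdot)|_W$ identifies its kernel with $K$.
\end{enumerate}
\end{theorem}

Set $N=250$, $n=N^2/2$ and $l=n/2+1-5N$. Let $W=V_1\oplus V_2\oplus V_3$, where $V_1$ has basis $e_{is}$ ($1\leq i\leq4$, $1\leq s\leq N$), $V_2$ has basis $f_j$ ($1\leq j\leq16N$), and $V_3$ has a basis of size $n-20N$. The $t_i$ are dual to this basis of $W$, numbered so that $t_1,t_2\in V_3^*$. The variables are $p_i$, $q_{rj}$ and $g_{hv}$, where $1\leq r\leq N$, $1\leq h\leq l$, and $v$ runs over the basis of $W$. We define $\N$ as the span of
$$
\alpha_s=\sum_ie_{is}\,p_i
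\qquad
\beta_{ir}=\sum_jf_j\,p_iq_{rj}
\qquad
\gamma_h=\sum_vv\,g_{hv}.
$$
The point of this choice is that $\N\otimes W$ contains the $N^2$ symmetric tensors
$$
\sigma_{sr}=\alpha_s\otimes\sum_jf_jq_{rj}+\sum_i\beta_{ir}\otimes e_{is}
=\sum_{i,j}(e_{is}\otimes f_j+f_j\otimes e_{is})\,p_iq_{rj}.
$$
We will show that they span all the symmetric tensors there, even modulo a constant vector.

\begin{lemma}
\label{LemSolutions}
Let $w\in W$, possibly $0$, and let $\Wbar=W/\F w$. Every solution of
$$
\Theta(x,y,z):=\sum_s\alpha_s\wedge x_s+\sum_{i,r}\beta_{ir}\wedge y_{ir}+\sum_h\gamma_h\wedge z_h=0,
$$
with $x_s,y_{ir},z_h\in\Wbar\D$, is a linear combination of the $N^2$ solutions displayed in the definition of the $\sigma_{sr}$.
\end{lemma}

\begin{proof}
After renumbering the $i$'s, the $e_{is}$ with $i\leq3$ remain independent in $\Wbar$. In particular the $N^2$ known solutions are independent. Let $\N_1\subseteq\Wbar\D$ be spanned by the $\alpha_s$, and $\N_2$ by the $\alpha_s$ and $\beta_{ir}$.

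{\it Step 1: If $W'\subseteq\Wbar$ has dimension $\rho<10N$, then $\dim(W'\D\cap\N_2)\leq\rho/3$.}
Consider the map
$$
\D^{5N}\to(\Wbar/W')\D,\qquad(\xi,\zeta)\mapsto\textstyle\sum\alpha_s\xi_s+\sum\beta_{ir}\zeta_{ir}.
$$
It suffices to bound the dimension $\nu$ of its kernel. If some element of the kernel had $\zeta\neq0$, then differentiating by the $q_{rj}$ would put every $f_j$ in the image. This is impossible because $16N-1-\rho>5N$.

So $\zeta=0$ on the kernel. Let the coefficient vectors of the kernel span a space of dimension $g\geq\nu$, and restrict the map to that space. The restriction has rank $g-\nu$. Differentiating by $p_1,p_2,p_3$ shows that its rank is at least $3g-\rho$. So $\rho\geq2g+\nu\geq3\nu$.

{\it Step 2: Every solution has $z=0$.}
Let $W'$ be spanned by the coefficient vectors of the $z_h$ in all solutions, and suppose $\rho=\dim W'>0$. Restrict $\Theta$ by requiring all $z_h\in W'\D$, and write $I$ for its image. This contains $I_2=\N_2\wedge\Wbar$, and $\dim I/I_2<l\rho$ because some solution has $z\neq0$. Differentiating by the $g_{hv}$ gives $\Wbar\wedge W'\subseteq I$.

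First suppose $\rho\geq10N$, and write $\bar n=\dim\Wbar$. The known solutions give $\dim I_2\leq5N\bar n-N^2$. Using $l\leq(\bar n+3)/2-5N$ and $N^2=2n$, we get the contradiction
\begin{align*}
\dim I/I_2-l\rho&\geq\rho\bar n-\tbinom{\rho+1}2-5N\bar n+N^2-l\rho\\
&\geq(\bar n-\rho)(\rho/2-5N)+N^2-2\rho\geq0.
\end{align*}

Now suppose $\rho<10N$. Let $W''\subseteq\Wbar$ be spanned by $W'$ and the images of $V_1,V_2$. A complement $W^\circ$ to it has dimension at least $n-1-30N\geq3n/4$. Projection from $\Lambda^2\Wbar$ to $W''\otimes W^\circ$ sends $I_2$ onto $\N_2\otimes W^\circ$, and $\Wbar\wedge W'$ onto $W'\otimes W^\circ$. By step~1, $\dim I/I_2\geq\frac23\rho\cdot\frac34n\geq l\rho$, which is again a contradiction.

{\it Step 3: Modulo the known solutions, $y=0$.}
Let $G\subseteq\Wbar^4$ be spanned by the $N$ tuples $(e_{1s},\dots,e_{4s})$. Let $X$ be spanned by $G$ and the coefficient vectors of the tuples $(y_{1r},\dots,y_{4r})$ in all solutions. We must show that $\delta=\dim X/G$ vanishes.

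Let $\mathcal P$ be the image of the map $p:X\D\to\Wbar\D$ given by $(y_i)\mapsto\sum p_iy_i$. It contains $\N_1$. We claim $\dim\mathcal P/\N_1\geq\delta/6$. Let $X'$ be spanned by the coefficient vectors of $\ker p$, and set $g=\dim(X'\cap G)$ and $\delta'=\dim X'-g\leq\delta$. By differentiating, $p(X'\D)$ contains all entries of all members of $X'$. These span a space of dimension at least $\max(3g,\delta'/4)\geq g+\delta'/6$. The claim follows from
$$
\dim\mathcal P=\dim X/X'+\dim p(X'\D)\geq(N+\delta-g-\delta')+g+\delta'/6.
$$

Restrict $\Theta$ by requiring $z=0$ and $(y_{ir})_i\in X\D$ for all $r$, and write $I$ for its image. This contains $I_1=\N_1\wedge\Wbar$. Tuples in $G$ contribute only to $I_1$, so $\dim I/I_1\leq N\delta$. Differentiating by the $q_{rj}$ gives $f_j\wedge\mathcal P\subseteq I$ for all~$j$.

Choose an ordered basis of $\Wbar$ containing a basis of the image $\bar V_1$ of $V_1$, and also $16N-1$ of the $f_j$, lying outside $\bar V_1$. Order pairs of basis vectors lexicographically. A \emph{pivot} of a subspace means the first nonzero position of one of its members. Each pivot of $I_1$ is a pair that either lies in $\bar V_1$ or contains a pivot of $\N_1$. Suppose $f$ is one of the chosen $f_j$, and $v\neq f$ is a pivot of $\mathcal P$ but not of $\N_1$. Then $\{f,v\}$ is a pivot of $I$ but not of $I_1$. There are at least $(16N-2)\delta/12$ such pairs. This exceeds $N\delta$ unless $\delta=0$.

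{\it Step 4: If $y=z=0$ then $x=0$.}
Define $M_i(x)=\sum_se_{is}\wedge x_s$. We first show that $M_1+p_2M_2+p_3M_3$ is injective. If it kills $x$, then $\sigma=\sum_s(e_{1s}+e_{2s}p_2+e_{3s}p_3)\otimes x_s$ is symmetric. So $\sigma$ involves only the $e_{is}$ with $i\leq3$. Symmetry gives
$$
p_2p_3\,\sigma_{(1s),(1s')}=\sigma_{(2s),(3s')}=p_3p_2\,\sigma_{(1s),(1s')}.
$$
So these entries vanish. All other entries are left multiples of them, hence $x=0$.

It follows that $\dim\sum_iM_iX\geq\dim X$ for every $X\subseteq\Wbar^N$. Take $X$ to be spanned by the coefficient vectors of the kernel of $\sum_ip_iM_i$. If $X\neq0$, then restricting to $X$ and differentiating by the $p_i$ gives $\dim\sum_iM_iX<\dim X$. So $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmForms}]
A linear relation among the $\alpha_s,\beta_{ir},\gamma_h$, tensored with a vector of $V_3$, would contradict Lemma~\ref{LemSolutions}. So $\dim\N=n/2+1$. The lemma also shows that the $\sigma_{sr}$ span the symmetric tensors in $\N\otimes W$. A square matrix of distinct variables is invertible, by differentiating. Since $2\leq l\leq\dim V_3$, it follows that $t_1,t_2$ are independent on $\N$, and that $\N\cap(V_1+V_2)\D$ is spanned by the $\alpha_s$ and $\beta_{ir}$.

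\eqref{ItemIndep} It remains to note that $w\otimes w$, for constant $w\neq0$, is not a combination of the $\sigma_{sr}$.

\eqref{ItemCubes} By duality, $Q_0$ consists of the quadrics that vanish on all $\sigma_{sr}$. So it contains $S^2V_1^*$, $S^2V_2^*$ and $V_3^*W^*$. Therefore
$$
V_3^*Q_0\subseteq V_3^*W^*K\subseteq KQ_0,
$$
which handles the cubes of the $t_i\in V_3^*$. For $j=1,2$, let $K_j\subseteq\D V_j^*$ be the annihilator of $\N\cap V_j\D$. No nonzero symmetric tensor lies in $(\N\cap V_j\D)\otimes V_j$, so $S^2V_j^*\subseteq K_jV_j^*$. Also $K_j$ kills $\N\cap(V_1+V_2)\D$, so $K_j\subseteq K+\D V_3^*$. For $t\in V_j^*$ we obtain $t^3\in K_jS^2V_j^*\subseteq KQ_0$.

\eqref{ItemSyzygies} Suppose every $\pi(w)$ kills $\nu\in W\D$. We must show $\nu\in\N+w\D$. As a functional on $K\otimes W^*$, the tensor $\nu\otimes w$ kills $K_0$. So it agrees there with a symmetric tensor $\sigma$, meaning that $\sigma-\nu\otimes w\in\N\otimes W$. By Lemma~\ref{LemSolutions} we may subtract a combination of the $\sigma_{sr}$ to make $\sigma$ vanish modulo $w$. Then $\sigma=w\otimes v+v\otimes w$ for some $v\in W\D$. Contracting the second factor with any $\ell\in W^*$ that kills $w$ gives $w\,\ell(v)\in\N$. So $\ell(v)=0$ by \eqref{ItemIndep}. Therefore $v\in w\D$, and then $\nu\in\N+w\D$.

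\eqref{ItemLinear} Take $B=\F^N\oplus\F^{4N}\oplus\F^l\oplus V_2^4$ and $Y^*=W\oplus V_2^4$. Define $\eps$ by the map $(W\oplus B)\D\to Y^*\D$ that sends $(w,\xi,\zeta,\chi,(v_i))$ to
$$
\Bigl(w-\sum_s\alpha_s\xi_s-\sum_ip_iv_i-\sum_h\gamma_h\chi_h,\ \bigl(v_i-\sum_{r,j}f_jq_{rj}\zeta_{ir}\bigr)_i\Bigr).
$$
Its matrix has entries in $Z$. It is surjective, it is injective on $B\D$, and its kernel projects onto $\N$. Now dualize.
\end{proof}

\section{Modules}
\label{SecModules}

\noindent
From now on we need only the statement of Theorem~\ref{ThmForms}, and we regard $K$ as a subspace of $\D Y$. Let $U$ be a second copy of $W$. Write $a_1,\dots,a_n$ for its basis, with dual basis $a_i^*$ corresponding to the $t_i$. Set $a=a_1$, $a^*=a_1^*$ and
$$
\eta(u,u')=a_1^*(u)a_2^*(u')-a_2^*(u)a_1^*(u').
$$
Let $U_1=\ker a^*$, and identify $U_1^*$ with the span of $a_2^*,\dots,a_n^*$. We will define a space $E$ on which $U$ and $W$ act, and a space $F$ of linear maps $E\to Z$. They will be dual over $\D$, except for a radical built from $K$ and $K_0$.

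Multiplication by $\eps$ gives maps
\begin{align*}
Y\otimes W^*&\to Z\otimes(S^2W^*\oplus B^*{\otimes}W^*),&\pi&\mapsto\eps\pi,\\
Y\otimes Q_0&\to Z\otimes(S^3W^*\oplus B^*{\otimes}S^2W^*),&\rho&\mapsto\eps\rho.
\end{align*}
Apply Lemma~\ref{LemConstant} to the first, and write $Q$, $P$, $P_1$ for $X_0'$, $X_0$, $X_1$. Then $Q\cap S^2W^*=Q_0$, the map $\D P\to\D Q$ is onto with kernel $K_0$, and $\D P_1\to\D Q$ is bijective. For $w\in W$ and $\beta\in B$, let $\ev_w,\ev_{w,\beta}\in Q^*$ evaluate the two components of a member of $Q$. Note that $\ev_{w,\beta}$ kills $Q_0$.

Apply the lemma to the second map, and write $C$, $\Xi$ for $X_0'$, $X_1$. Then $\D\Xi\to\D C$ is bijective, and $C$ contains every $t_i^3$. Choose a linear lift of $C$ to $(W\oplus B)^*\otimes Q_0$, and regard it as a map $\iota:W\oplus B\to\Hom(C,Q_0)$.

\subsection*{The outer layers}
We identify $\Lambda^2W^*$ with the alternating forms, and set
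\begin{align*}
E^3&=W\otimes\Xi&E^0&=Y\oplus(\Lambda^2W\otimes\Xi)\\
F^0&=\Hom(C,W^*)&F^3&=B\oplus\Hom(C,\Lambda^2W^*).
\end{align*}
The pairings $F^0\times E^3\to Z$ and $F^3\times E^0\to Z$ are
\begin{align*}
\pair f{w\otimes\rho}&=f(\eps\rho)(w),\\
\pair{\beta+f}{y+(w\wedge w')\otimes\rho}&=\eps(y,\beta)+f(\eps\rho)(w,w').
\end{align*}
Define $\tau_w:E^3\to E^0$ by $\tau_w(w'\otimes\rho)=\rho(w,w')+(w\wedge w')\otimes\rho$. For $f\in\Hom(C,W^*\otimes W^*)$ let $f\tau_w\in F^0$ be $c\mapsto f(c)(w,\cdot)$, and for $\beta\in B$ set $\beta\tau_w=\iota(\beta)\tau_w$. Then $\pair{f\tau_w}e=\pair f{\tau_we}$ for all $f\in F^3$ and $e\in E^3$.

Let $m:W\times W\to F^0$ be the symmetric bilinear map with $m(w,w)=\iota(w)\tau_w$. For fixed $\rho\in\Xi$, the difference
$$
\pair{m(w,w)}{w'\otimes\rho}-\eps(\rho(w,w'),w)
$$
is quadratic in $w$ and linear in $w'$. Setting $w'=w$ gives the zero polynomial. The Koszul complex $W^*\otimes\Lambda^2W^*\to S^2W^*\otimes W^*\to S^3W^*$ is exact, so the difference is a bilinear function of $w\wedge w'$ and $w$. We may therefore extend $\eps|_{Y\times W}$ to $E^0\times W$ so that
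\begin{equation}
\label{EqEps}
\eps(\tau_we,w)=\pair{m(w,w)}e\qquad(e\in E^3).
\end{equation}

\subsection*{The inner layers}
Let $\tilde P=(a^*\otimes P)\oplus(U_1^*\otimes P_1)\subseteq U^*\otimes P$, and set
\begin{align*}
E^2&=(U\otimes E^3)\oplus\tilde P\\
F^1&=(F^0\otimes U^*)\oplus(Q^*\otimes U)\\[2pt]
E^1&=(U^*\otimes E^0)\oplus(Q_0^*\otimes\Xi)\oplus(U_1^*\otimes W\otimes P_1)\\
F^2&=(F^3\otimes U)\oplus\Hom(C,Q_0)\oplus(Q^*\otimes W^*\otimes U_1).
\end{align*}
We pair $F^1$ with $E^2$, and $F^2$ with $E^1$, summand by summand in the order written. The first summands use the pairings above. The others use $\pi\mapsto\eps\pi$ or $\rho\mapsto\eps\rho$, followed by evaluation. Set $E=\bigoplus E^j$ and $F=\bigoplus F^j$, with $F^j$ orthogonal to all layers but $E^{3-j}$.

Now $u\in U$ and $w\in W$ act on $E\oplus Z$ on the left, by the following rules and by zero on the summands not mentioned. Here $e\in E^3$, $y\in E^0$, $\lambda\in U^*$, and $ww'\in Q_0^*$ is the functional $q\mapsto q(w,w')$.
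\begin{gather*}
ue=u\otimes e\qquad u(\lambda\otimes y)=\lambda(u)y\qquad wy=\eps(y,w)\\
w(u\otimes w'\otimes\rho)=\eta(\cdot,u)\otimes\tau_w(w'\otimes\rho)+a^*(u)\,(ww')\otimes\rho\\
w(\lambda\otimes\pi)=\lambda\otimes\pi(w)+\lambda|_{U_1}\otimes w\otimes\pi.
\end{gather*}
Similarly they act on $F$ on the right. Here $b\in F^3$ has component $\beta$ in $B$, while $f\in F^0$, $v\in\Hom(C,Q_0)$, $\phi\in Q^*$ and $\ell\in W^*$.
\begin{gather*}
bu=b\otimes u\qquad(f\otimes\lambda)u=\lambda(u)f\\
(b\otimes u)w=b\tau_w\otimes\eta(u,\cdot)+\ev_{w,\beta}\otimes u\\
vw=v\tau_w\otimes a^*\qquad(\phi\otimes\ell\otimes u)w=\ell(w)\,\phi\otimes u.
\end{gather*}
Finally, let $\sigma(u,w,w')\in F^1$ be trilinear and symmetric in $w,w'$, with
$$
\sigma(u,w,w)=m(w,w)\otimes\eta(u,\cdot)+\ev_w\otimes u.
$$
Observe that $\sigma(u,w,w')u'=\eta(u,u')m(w,w')$.

\begin{lemma}
\label{LemModule}
Regard members of $F$ as operators on $E\oplus Z$ that kill~$Z$.
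\begin{enumerate}
\item\label{ItemOperators}
We have $fu=f\circ u$ and $fw=f\circ w$ for all $f\in F$. As operators, $uwu=0$ and $wuw=\sigma(u,w,w)$.
\item\label{ItemRadical}
The map $\D E\to\D F^*$ is onto. Its kernel is
$$
R=K\oplus(U^*\otimes K)\oplus(a^*\otimes K_0),
$$
the summands lying in $\D E^0$, $\D E^1$ and $\D E^2$ respectively.
\item\label{ItemAbsorbed}
$R\cap\D(WE^2)\subseteq a^*\otimes K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ItemOperators} The assertion about $fu$ is immediate. For $fw$ we compare $\pair{fw}e$ with $\pair f{we}$, where $f\in F^2$ and $e\in E^2$. They have the following common values, and both vanish for the two remaining pairs of summands.
$$
\begin{array}{lll}
f&e&\text{value}\\\hline
b\otimes u&u'\otimes e'&\eta(u,u')\pair b{\tau_we'}\\
b\otimes u&\lambda\otimes\pi&\lambda(u)\eps(\pi(w),\beta)\\
v&u\otimes w'\otimes\rho&a^*(u)\,v(\eps\rho)(w,w')\\
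\phi\otimes\ell\otimes u&\lambda\otimes\pi&\lambda(u)\ell(w)\phi(\eps\pi)
\end{array}
$$
On $E^3$ we have $uwu'=\eta(u,u')\tau_w$, so $uwu=0$. The formula for $wuw$ holds on $U\otimes E^3$ by \eqref{EqEps}, and on $\tilde P$ because $\ev_w(\eps\pi)=\eps(\pi(w),w)$.

\eqref{ItemRadical} The pairing is a direct sum of copies of the maps $\D Y\to\D B^*$, $\D P\to\D Q$, $\D P_1\to\D Q$ and $\D\Xi\to\D C$. These are onto, with kernels $K$, $K_0$, $0$ and $0$.

\eqref{ItemAbsorbed} Consider the linear map from the last two summands of $E^1$ to $U_1^*\otimes Y$, defined by $\phi\otimes\rho\mapsto-a_2^*\otimes\phi(\rho)$ and $\lambda\otimes w\otimes\pi\mapsto\lambda\otimes\pi(w)$. For any member of $WE^2$, this map computes its component in $U_1^*\otimes Y$ from its components in those two summands. For members of $R$ the latter components vanish.
\end{proof}

\subsection*{The full module}
Exchanging the roles of $U$ and $W$ gives mirror images $E^\dagger$, $F^\dagger$, $Z^\dagger$, $R^\dagger$, $\sigma^\dagger$, and so on. We also need
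$$
\Pi=\Pi_U\oplus\Pi_W=\bigoplus_i(\Lambda^iU\otimes\Lambda^iW)\ \oplus\ \bigoplus_i(\Lambda^iU\otimes\Lambda^{i+1}W).
$$
Here $w$ acts by exterior multiplication on $\Pi_U$ and kills $\Pi_W$, while $u$ acts by exterior multiplication on $\Pi_W$ and kills $\Pi_U$. So $uwu=wuw=0$ on $\Pi$. Fix an integer $M>n^2+2\dim R$, let $\Psi=U\otimes E^0$, and set
\begin{gather*}
\bE=E\oplus E^\dagger\oplus\Pi^M\qquad\bF=F\oplus F^\dagger\oplus(\Pi^M)^*\\
\bZ=Z\oplus Z^\dagger\oplus\F\oplus\Psi\oplus\Psi^\dagger.
\end{gather*}
Then $U$, $W$ and $\bF$ act on $\bE\oplus\bZ$, killing $\bZ$, with $(\Pi^M)^*$ taking values in the summand $\F$.

We now give these operators components in $\Psi$. For $y\in E^1$, add the term $u\otimes ay$ to $uy$, where $ay\in E^0$ refers to the action already defined. This gives $uwu$ the new component $e\mapsto a_2^*(u)\,u\otimes\tau_we$ on $E^3$. For $\phi\in Q^{\dagger*}$ define $\check\phi\in U$ by $\lambda(\check\phi)=\phi(a_2^*\lambda)$. This makes sense by Theorem~\ref{ThmForms}\eqref{ItemCubes}. We give the last summands of $F^{\dagger1}$ and $F^{\dagger2}$ the components
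\begin{align*}
\phi\otimes w&:\ e\mapsto\check\phi\otimes\tau_we&&\text{on $E^3$,}\\
\phi\otimes\lambda\otimes w&:\ u\otimes e\mapsto\lambda(u)\,\check\phi\otimes\tau_we&&\text{on $U\otimes E^3$.}
\end{align*}
All other components in $\Psi$ are zero. Components in $\Psi^\dagger$ are defined by the mirror images of these rules.

We have $\check\phi=a_2^*(u)u$ when $\phi=\ev_u$, and $\check\phi=0$ when $\phi=\ev_{u,\beta}$. Therefore the following identities hold on all of $\bE\oplus\bZ$, for $f\in\bF$:
\begin{equation}
\label{EqOperators}
\begin{gathered}
fu=f\circ u\qquad fw=f\circ w\\
wuw=\sigma(u,w,w)\qquad uwu=\sigma^\dagger(w,u,u).
\end{gathered}
\end{equation}
By Lemma~\ref{LemModule}\eqref{ItemRadical}, $\bF$ acts faithfully. Set
\begin{align*}
\bE_U&=E^2\oplus E^0\oplus E^{\dagger3}\oplus E^{\dagger1}\oplus\Pi_U^M\\
\bF_U&=F^2\oplus F^0\oplus F^{\dagger3}\oplus F^{\dagger1}\oplus(\Pi_W^M)^*,
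\end{align*}
and let $\bE_W,\bF_W$ be the sums of the remaining summands. Then $U$ and $\bF_U$ kill $\bE_U$, and map $\bE_W$ into $\bE_U\oplus\bZ$. The same holds with $U$ and $W$ exchanged.

\section{Groups}
\label{SecGroups}

\noindent
Let $\Gamma$ be the class~$2$ group generated by the elementary abelian groups $U$ and $W$, with commutator subgroup $U\otimes W$ and $[u,w]=u\otimes w$. Write $\hat u=1+u$ and $\hat w=1+w$. Let $T_0$ be the group of operators on $\bE\oplus\bZ$ generated by these and $1+\bF$. We identify $1+\bF$ with $\bF$. It is an abelian normal subgroup, with $\hat u$ and $\hat w$ acting by $f\mapsto f+fu$ and $f\mapsto f+fw$. Multiplying out gives
\begin{equation}
\label{EqCommutator}
[\hat u,\hat w]=1+uw-wu+f_0,\quad f_0:=uwu-wuw+uwuw\in\bF,
\end{equation}
and then
\begin{align*}
[\hat u,\hat w,\hat w']&=1-(wuw'+w'uw)+f_0w'\\
[\hat u,\hat w,\hat u']&=1+(uwu'+u'wu)+f_0u'.
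\end{align*}
By \eqref{EqOperators} these triple commutators lie in $\bF$. Their components in $F$ are
\begin{equation}
\label{EqTriple}
\sigma(u,w,w')\quad\hbox{and}\quad-\sigma(u,w,w)u'.
\end{equation}
So $T_0/\bF$ is a quotient of $\Gamma$. An element $g$ representing $c\in U\otimes W$ acts on $\Pi_U$ as multiplication by $1+c+\cdots$, where the dots denote terms of higher degree. It follows that $T_0/\bF=\Gamma$. It also follows that $(g-1)^2\neq0$ on $\Pi$ if the tensor $c$ has rank${}\geq2$, since then $c^2\neq0$ in $\Lambda^2U\otimes\Lambda^2W$.

\begin{lemma}
\label{LemGlue}
Suppose we are given homomorphisms from $U$, $W$ and $\bF$ to a group $G$. Suppose the third is equivariant for $U$ and $W$, and sends $[\hat u,\hat w,\hat x]$ to the corresponding commutator in $G$, for all $u\in U$, $w\in W$ and $x\in U\cup W$. Then they extend to a homomorphism $T_0\to G$.
\end{lemma}

\begin{proof}
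Consider the subgroup of $T_0\times G$ generated by the three graphs. The third graph is normal in it, and the quotient is a quotient of $\Gamma$. So the subgroup has order at most $|T_0|$, hence is a graph.
\end{proof}

Now we come to the obstruction. Let $\Omega$ be a copy of $W$. Define $\theta:F^0\times W\to\Omega$ by $t_i(\theta(f,w))=f(t_i^3)(w)$. The $i$th coordinate of $\theta(m(w,w),w)$ is the polynomial $t_i(w)^3$. It has the same values as $t_i(w)$, but its polarization vanishes. That is,
\begin{gather}
\label{EqCube}
\theta(m(w,w),w)=w,\\
\label{EqCyclic}
\theta(m(w,w'),w'')+\theta(m(w',w''),w)+\theta(m(w'',w),w')=0.
\end{gather}

\begin{lemma}
\label{LemExtension}
There are a finite $3$-group $G$ containing $\Omega$ as a central subgroup, and a homomorphism $T_0\to G/\Omega$, such that
\begin{enumerate}
\item\label{ItemLifts}
The images of $\hat U\bF_U$ and $\hat W\bF_W$ have elementary abelian preimages in $G$.
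\item\label{ItemObstruction}
Let $s=\sigma(a,w,w)$ and $g=[\hat u,\hat w](1+f)$, where $f\in\bF$ has component $v$ in $F^2$. Then their lifts to $G$ have commutator
$$
[s,g]=\eta(a,u)w-\theta(vwa,w).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\kappa:F^2\times F^1\to\Omega$ by
$$
t_i(\kappa(v,\phi\otimes u))=a^*(u)\,\phi(v(t_i^3))
$$
on $\Hom(C,Q_0)\times(Q^*\otimes U)$, and by zero on all other pairs of summands. For all $v\in F^2$ we have $\kappa(v,\sigma(u,w,w))=\theta(vwu,w)$. (Both sides vanish on $F^3\otimes U$, because alternating forms vanish on $(w,w)$ and $\iota(\beta)(t_i^3)=0$.) Polarizing gives the first of
\begin{gather}
\label{EqKappa}
\kappa(v,\sigma(u,w,w'))=-\theta(vwu,w')-\theta(vw'u,w),\\
\label{EqKappaZero}
\kappa(F^2,F^2W)=0=\kappa(F^3U,F^1).
\end{gather}
The second holds because $\ev_{w,\beta}$ kills $Q_0$ and $a^*$ kills $U_1$.

{\it Step 1: A Lie algebra.}
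We make
$$
L=U\oplus(U\otimes W)\oplus F^2\oplus F^1\oplus F^0\oplus\Omega
$$
into a Lie algebra of class~$2$, with $F^0\oplus\Omega$ central. Writing $v\in F^2$ and $y\in F^1$, the brackets are the following, and zero on other pairs of summands:
\begin{gather*}
[y,u]=yu\qquad[y,u\otimes w]=\theta(yu,w)\qquad[v,u\otimes w]=-vwu\\
[v,y]=\kappa(v,y)\qquad[u\otimes w,u'\otimes w']=-\eta(u,u')m(w,w').
\end{gather*}
For $w\in W$ and $b\in F^3$ we define linear maps of $L$, written on the right and vanishing on the summands not mentioned. Here $f\in F^0$.
\begin{align*}
D_w&:\ u\mapsto u\otimes w,\quad u\otimes w'\mapsto\sigma(u,w',w),\quad v\mapsto vw,\quad f\mapsto\theta(f,w)\\
D_b&:\ u\mapsto-bu,\quad u\otimes w\mapsto-buw.
\end{align*}
These maps commute with each other, and any product of three is zero.

We claim they are derivations. For $D_w$, the Leibniz rule on the pairs $(u\otimes w',u')$, $(v,u)$ and $(y,u)$ restates the definitions of the brackets. On $(u\otimes w',u'\otimes w'')$ it is \eqref{EqCyclic}. On $(v,u\otimes w')$ it is \eqref{EqKappa}, and on $(v,v')$ it follows from \eqref{EqKappaZero}. For $D_b$, the rule on $(u\otimes w,u')$ is $buwu'+bu'wu=0$. On $(u\otimes w,u'\otimes w')$ it therefore amounts to
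$$
\theta(buwu',w')+\theta(buw'u',w)=0,
$$
which follows from \eqref{EqKappa} and \eqref{EqKappaZero}. On $(y,u)$ and $(v,u\otimes w)$ it follows from \eqref{EqKappaZero}. For all other pairs, every term vanishes.

{\it Step 2: Exponentiation.}
Set $e^D=1+D+\frac12D^2$ for $D=D_w+D_b$. This defines a linear action of the additive group $W\oplus F^3$ on $L$. Suppose $x,x'\in L$ have components $u,u'$ in $U$. Then $xD^2=\sigma(u,w,w)-2buw$, and $x'D\equiv u'\otimes w-bu'$ modulo $F^1\oplus\Omega$. So \eqref{EqCube}, \eqref{EqKappa} and \eqref{EqKappaZero} give
$$
[xe^D,x'e^D]-[x,x']e^D=\tfrac12\bigl([xD^2,x'D]+[xD,x'D^2]\bigr)=\eta(u,u')w\in\Omega.
$$
Now modify the bracket, by setting $[u\otimes w,u']=\eta(u,u')w\in\Omega$ instead of $0$. This adds $2\eta(u,u')w$ to the left side, making it vanish. So the $e^D$ are automorphisms of the modified Lie algebra. Regard that as a group, and set $G=L\rtimes(W\oplus F^3)$.

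{\it Step 3: The homomorphism.}
In $G/\Omega$, the layers $F^j$ form an abelian subgroup $F$, on which $u$ and $w$ act by $f\mapsto f+fu$ and $f\mapsto f+fw$. We compute there that $[u,w]=u\otimes w+\frac12\sigma(u,w,w)$. So $[u,w,w']$ and $[u,w,u']$ are the elements \eqref{EqTriple}. By Lemma~\ref{LemGlue}, the projection $\bF\to F$ extends to $T_0\to G/\Omega$.

The preimages in \eqref{ItemLifts} are $U\oplus F^2\oplus F^0\oplus\Omega$ and $(F^1\oplus\Omega)\times(W\oplus F^3)$, which are elementary abelian. For \eqref{ItemObstruction}, $s\in F^1$ commutes with $F^3$, $F^1$ and $F^0$. So
\[
[s,g]=\theta(su,w)-\kappa(v,s)=\eta(a,u)w-\theta(vwa,w).\qedhere
\]
\end{proof}

Let $G^\dagger$ be the mirror image of $G$. We need one more central extension,
$$
G_0=\bigl(W\otimes(\F\oplus U\oplus S^2U)\bigr)\rtimes U,
$$
where $u$ acts as multiplication by $1+u+\frac12u^2$. Its quotient by $W\otimes S^2U$ is $\Gamma$, and the preimages of $U$ and $W$ are elementary abelian. It has class~$3$, with $[w,u,u]=w\otimes u^2$.

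Let $T_1$ be the central extension of $T_0$ obtained by pulling back all of $G$, $G^\dagger$ and $G_0$. The group of Theorem~\ref{ThmPair} is
$$
T=(\bE\oplus\bZ)\rtimes T_1.
$$
Write $Z_T$ for the central subgroup $\bZ\times\ker(T_1\to T_0)$. Let $A$ be the product of $\bE_U\oplus\bZ$ and the preimage of $\hat U\bF_U$ in $T_1$. Define $A^\dagger$ in the same way, using $W$ in place of $U$. These groups are elementary abelian and generate $T$. Finally, $T^\circ$ is the kernel of $T\to\Gamma\to U\times W$.

\section{Abelian Subgroups}
\label{SecAbelian}

\begin{proof}[Proof of Theorem~\ref{ThmPair}]
For \eqref{ItemTriple}, the images of $x$ and $y$ in $U\times W$ are nonzero elements $u\in U$ and $w\in W$. So $[y,x,x]$ maps to $w\otimes u^2\neq0$ in $G_0$.

We prove \eqref{ItemSmall} for $H$. The argument for $H^\dagger$ is its mirror image, since the properties of $\Pi$ and $G_0$ that we use are symmetric. Suppose $X\leq H\cap T^\circ$ is abelian. We may assume $Z_T\leq X$, and must show that $\Delta:=\log_3(|X|/|A|)$ is negative. Define
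$$
E'=(X\cap(\bE\oplus\bZ))/\bZ\qquad F'=X_0\cap\bF\qquad C'=X_0\bF/\bF,
$$
where $X_0$ is the image of $X$ in $T_0$. So $C'\subseteq U\otimes W$, and $g-1$ kills $E'$ for every $g\in X_0$.

{\it Step 1: Consequences of $X\leq H$.}
Every homomorphism from $T$ to an abelian group that kills $A$ also kills $X$. We use two of them. The first is the projection to the trivial module $(\bE\oplus\bZ)/(\bE_U+W\bE+\bZ)$. It shows that, modulo $\bZ$,
\begin{equation}
\label{EqInH}
E'\subseteq\bE_U+W\bE.
\end{equation}
The second comes from the projection of $\bF$ to the last summand of $F^{\dagger2}$. This kills $\bF U+\bF W$ and the values of $\sigma$ and $\sigma^\dagger$. By Lemma~\ref{LemGlue} it extends to a homomorphism on $T_0$ killing $\hat U$ and $\hat W$. So if $[\hat u,\hat w](1+f)\in X_0$, then $f$ has no component in that summand.

{\it Step 2: The basic inequality.}
Map $\bZ$ to $\D$ by the inclusions on $Z$, $Z^\dagger$ and $\F$, and by zero on $\Psi$ and $\Psi^\dagger$. By Lemma~\ref{LemModule}, the resulting map $\D\bE\to\D\bF^*$ is onto, with kernel $\bR=R\oplus R^\dagger$. Let
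$$
\bR_U=\bR\cap\D\bE_U=K\oplus(a^*\otimes K_0)\oplus(W^*\otimes K^\dagger).
$$
Since $\bE_U$ pairs with $\bF_W$, we have $\dim\bE_U=\dim\bF_W+\dim\bR_U$. So
$$
\log_3|A:Z_T|=n+\dim\bF+\dim\bR_U.
$$
On the other hand $\log_3|X:Z_T|=\dim C'+\dim F'+\dim E'$. The map
\begin{equation}
\label{EqMap}
\D E'\to\D(\bF/F')^*
\end{equation}
has kernel $R':=\bR\cap\D E'$. Therefore
\begin{equation}
\label{EqBasic}
\Delta\leq\dim C'-n+\dim R'-\dim\bR_U,
\end{equation}
with equality only if \eqref{EqMap} is onto. Next, Lemma~\ref{LemModule}\eqref{ItemAbsorbed} and the fact that $WE^{\dagger3}=W\otimes E^{\dagger3}$ give
$$
\bR\cap\D(\bE_U+W\bE)\subseteq R^+:=\bR_U\oplus(a^*\otimes K)\oplus K^\dagger.
$$
So $R'\subseteq R^+$ by \eqref{EqInH}. Note that $\dim R^+=\dim\bR_U+2d$.

{\it Step 3: We may assume $C'=u\otimes W'$ or $C'=U'\otimes w$.}
Here $U'$ and $W'$ denote subspaces. Otherwise some $g\in X_0$ represents a tensor of rank${}\geq2$. Then $(g-1)^2$ has rank${}\geq M$ on $\bE$, modulo $\bZ$. So $E'+(g-1)\bE$ has dimension at least $\dim E'+M$. Since $F'$ commutes with $g$, it kills this space. Using it in place of $E'$ in \eqref{EqMap} gives $\Delta\leq n^2+\dim\bR-M<0$.

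{\it Step 4: Conditions on $R'$.}
Suppose $g\in X_0$ represents $u\otimes w\neq0$. By \eqref{EqCommutator}, $g-1\equiv uw-wu$ modulo $\bF$. Let $r\in R^+$ have components $a^*\otimes y$ in $a^*\otimes K$, $a^*\otimes\pi$ in $a^*\otimes K_0$, and $r^\dagger$ in $W^*\otimes K^\dagger$. The $Z$-component of $g-1$ extends to a map $\D\bE\to\D$. Since $F$ pairs trivially with $R$, it sends $r$ to $-a^*(u)\eps(y,w)$. Similarly the $Z^\dagger$-component sends $r$ to $\eps^\dagger(r^\dagger(w),u)$. So for $r\in R'$,
\begin{equation}
\label{EqConditions}
a^*(u)\eps(y,w)=0\qquad\hbox{and}\qquad\eps^\dagger(r^\dagger(w),u)=0.
\end{equation}

Now take $e\in E'$, with component $e^2$ in $E^2$. By \eqref{EqInH}, $e$ has no component in $E^3$. Together with step~1, this shows that the $\Psi$-component of $(g-1)e$ is $u\otimes awe^2$. Therefore
\begin{equation}
\label{EqPsi}
awe^2=0\ \hbox{ in $E^0$, for all $e\in E'$.}
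\end{equation}
In particular $\pi(w)=0$ for $r\in R'$.

{\it Step 5: The case $C'=u\otimes W'$.}
We may take $u\neq0$. By Theorem~\ref{ThmForms}\eqref{ItemIndep}, $\eps^\dagger(\cdot,u)$ is nonzero on $K^\dagger$. So \eqref{EqConditions} imposes $\dim W'$ independent conditions on $r^\dagger$. Now \eqref{EqBasic} gives $\Delta\leq2d-n<0$. This includes the case $C'=0$.

{\it Step 6: The case $C'=U'\otimes w\neq0$.}
Let $\delta$ be $0$ or $1$ according to whether $a^*$ kills $U'$ or not. Let $c$ be the codimension of $\N^\dagger\cap U'\D$ in $\N^\dagger$. Then \eqref{EqConditions} imposes $\delta$ conditions on $y$, and $\dim U'-(n-d-c)$ independent conditions on $r^\dagger$. By Theorem~\ref{ThmForms}\eqref{ItemSyzygies}, $\pi(w)=0$ imposes at least $d-1$ independent conditions on $\pi$. So \eqref{EqBasic} gives
$$
\Delta\leq1-\delta-c.
$$
Recall that $a_1^*,a_2^*$ are independent on $\N^\dagger$. It follows that $\delta+c\geq1$. It also follows that $\delta+c\geq2$ if $a_2^*|_{U'}$ is a multiple of $a_1^*|_{U'}$. So we are done, unless $\Delta=0$, the map \eqref{EqMap} is onto, and some $u\in U'$ has
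$$
a^*(u)=0\qquad\hbox{and}\qquad\eta(a,u)\neq0.
$$

{\it The contradiction.}
Suppose we are in this last situation, and take $g=[\hat u,\hat w](1+f)\in X_0$. By \eqref{EqPsi}, $s=\sigma(a,w,w)=waw$ pairs trivially with $\D E'$. Since \eqref{EqMap} is onto, $s\in F'$. Choose $i$ with $t_i(w)\neq0$. Define a functional $\varphi$ on $\bF$, sending an element with $F^2$-component $v$ to $t_i(\theta(vwa,w))$. The image of $X$ in $G$ is abelian, so Lemma~\ref{LemExtension}\eqref{ItemObstruction} gives
\begin{equation}
\label{EqFirstValue}
\varphi(F')=0\qquad\hbox{and}\qquad\varphi(f)=\eta(a,u)t_i(w).
\end{equation}

We compute $\varphi(f)$ a second way. Choose $e\in\D E^3$ representing the functional $t_i(\theta(\cdot,w))$ on $F^0$. Then $wae\in\D E^1$ represents $\varphi$. So does some $e'\in\D E'$, because \eqref{EqMap} is onto. The difference $wae-e'$ lies in $\bR\cap\D(\bE_U+W\bE)\subseteq R^+$. The $Z$-component of $g-1$ kills $e'$, and it kills $R^+$ by step~4 and $a^*(u)=0$. So it kills $wae$.

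Now $g-1=uw-wu+f_0+f$, and $f_0$ has no component in $F^2$. Using \eqref{EqCube}, we obtain
$$
\varphi(f)=wuw(ae)=\pair{\sigma(u,w,w)a}e=\eta(u,a)t_i(w).
$$
This is nonzero and is the negative of the value in \eqref{EqFirstValue}, which is absurd.
\end{proof}

\section{Proof of the Main Theorem}
\label{SecMain}

\noindent
It remains to embed $T$ in a group where the two families become conjugate, and where no other abelian subgroups compete with them.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Fix one of the two classes of groups, abelian or elementary abelian. Call a subgroup \emph{large} if it has largest order among the subgroups in that class. By Theorem~\ref{ThmPair}\eqref{ItemSmall}, no large subgroup of $H$ or $H^\dagger$ lies in $T^\circ$. So by Theorem~\ref{ThmPair}\eqref{ItemTriple}, no large subgroup of $H^\dagger$ normalizes a large subgroup of $H$.

Let $\mathcal T=T\times T\times T$, with positions indexed by $j\in\mathbb Z/3$. Let $L_j$ be the product of $H$ in position $j$, $H^\dagger$ in position $j+1$, and $T$ in position $j+2$. Then $\mathcal T/L_j$ is elementary abelian. Take three spaces $V_j$ of dimension $\log_3|\mathcal T|+3$, and set
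$$
\mathcal Z=\bigoplus_j\bigl((V_j\otimes V_{j+1})\oplus(V_j\otimes\mathcal T/L_j)\bigr)
\qquad
\mathcal M=V_0\oplus V_1\oplus V_2\oplus\mathcal Z.
$$
Make $\mathcal M$ into a class~$2$ Lie algebra, hence a group, with $\mathcal Z$ central, each $V_j$ abelian, and $[v,v']=v\otimes v'$ for $v\in V_j$ and $v'\in V_{j+1}$. Let $t\in\mathcal T$ fix $\mathcal Z$ pointwise and send $v\in V_j$ to $v+v\otimes tL_j$. Shifting indices gives an automorphism of order~$3$ of $\mathcal M\rtimes\mathcal T$, and we define
$$
S=(\mathcal M\rtimes\mathcal T)\rtimes\mathbb Z/3.
$$
This does not depend on which class we fixed.

Suppose $X$ is large in $S$. Then $|X|\geq|V_0\mathcal Z|$, so the image of $X\cap\mathcal M$ in $V_0\oplus V_1\oplus V_2$ has dimension${}\geq2$. A vector with two nonzero components commutes only with its own multiples. So this image lies in a single $V_j$. The centralizer in $S$ of any element of $V_j\mathcal Z-\mathcal Z$ is $V_j\mathcal Z\times L_j$, so $X$ lies in this direct product. Being large, $X$ is the product of $V_j\mathcal Z$ and large subgroups of $H$, $H^\dagger$ and $T$.

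Now conjugate $X$ by the shift that moves position $j+1$ to position $j$. In position $j$, the conjugate projects to a large subgroup of $H^\dagger$, while $X$ projects to a large subgroup of $H$. So this conjugate does not normalize $X$.
\end{proof}

\end{document}
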